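\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ix}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tch}{\widetilde{\operatorname{ch}}}
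\newcommand{\td}{\operatorname{td}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}

\begin{document}

\title[Quantum orbifold Hirzebruch--Riemann--Roch]{A short proof of the quantum orbifold Hirzebruch--Riemann--Roch theorem\\ in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the cone of genus $0$ quantum K-theory is characterized by its expansions at roots of unity. No quantum Riemann--Roch theorem is used. For manifolds the result is the theorem of Givental and Tonita, in the form given by Tonita and Tseng. For targets with isotropy we show that the statement of Tonita and Tseng needs a correction, and we prove the corrected statement for all smooth projective Deligne--Mumford stacks.
\end{abstract}

\maketitle

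\section{Introduction}

The genus $0$ K-theoretic Gromov--Witten invariants \cite{wdvv,lee} of a target $\ix$ are collected in the $J$-function. Its values are rational functions of a variable $q$, and they form a cone $\cL$. For manifolds, Givental and Tonita \cite{gito} characterized the points of $\cL$ by their Laurent expansions. At $q=1$ the expansion lies on the cone of the fake theory, which is defined by cohomological integrals. At a primitive $m$-th root of unity it lies in a linear space, obtained from a tangent space of the fake cone by the $m$-th Adams operation and an explicit multiplication operator. The main theorem of Tonita and Tseng \cite[Theorem 4.1]{tt} asserts this for smooth projective Deligne--Mumford stacks.

In this paper we give a simpler proof of this characterization. The statement printed in \cite{tt} cannot be proved as it stands: it is false whenever $\ix$ has nontrivial isotropy (Proposition \ref{counter}). Our main result, Theorem \ref{main}, is a corrected form of it. It has the same three conditions, holds for every smooth projective Deligne--Mumford stack, and characterizes the same cone $\cL$. The corrections are that the fake theory counts curves in the inertia stack, that fractional powers of $q$ are kept, and that the sectors are permuted at each root of unity. All three disappear when $\ix$ is a manifold.

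The difficult condition is the one at roots of unity other than $1$. The proofs in \cite{gito,tt} treat it through a twisted Gromov--Witten theory of $\ix\times B\Z_m$, and so does Givental's later proof \cite{giv9,giv10}. The argument of \cite{tt} converts both that theory and the fake theory into ordinary Gromov--Witten theory. It needs the quantum Riemann--Roch theorems for three kinds of twisting \cite{cg,tseng,to1}, the results of \cite{jaki}, the divisor equation, and the geometry of overruled cones.

We use none of these. We compare the integrals at the two roots of unity directly, on spaces of two-pointed curves. The two spaces have a common cover (Lemma \ref{cover}), on which the integrands differ only by terms at the two markings and at the nodes between them (Lemma \ref{lef}). A telescoping sum (Lemma \ref{tele}) turns these terms into the multiplication operator. The outside inputs are classical Riemann--Roch, the virtual Kawasaki formula, and the foundations of orbifold stable maps.

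Several ideas come from earlier work. From \cite{gito} we take the sorting of Kawasaki strata by the eigenvalue at the first marking, the cutting of curves in Sections \ref{sec:one} and \ref{sec:other}, and the induction for the converse. Lemma \ref{tele} is related to the inclusion--exclusion of \cite{wdvv} and to the loop group action of \cite{cg}. Lemma \ref{lef} is a Lefschetz formula. Its right side has the shape of the Mumford-type formulas of \cite{cg,chiodo,tseng}, and its proof uses the divisors behind the relation for $\psi_1+\psi_2$ in \cite{lp}. Fractional powers of $q$ on twisted sectors, and the action of $SL_2(\Z)$ on commuting pairs, are familiar from orbifold Tate K-theory \cite{ganter}.

Sections \ref{sec:prep} and \ref{sec:fake} set up the true and the fake theory. The theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}.

\section{Preparatory material}\label{sec:prep}

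\subsection{Orbifold stable maps}
Let $\ix$ be a connected smooth Deligne--Mumford stack over $\C$, projective in the sense of \cite{kresch}. Put $\e(\alpha)=e^{2\pi i\alpha}$. A point of the inertia stack $I\ix$ carries an automorphism $g$, whose order we denote by $r$. A point of $I^2\ix=I(I\ix)$ carries a commuting pair $(g,h)$. The rigidified inertia stack is $\overline{I\ix}$.

Let $M_{n,d}$ be the stack of $n$-pointed genus $0$ orbifold stable maps of degree $d$ \cite{av,agv}, with universal curve $\pi$ and universal map $f$. Let $|d|\in\Z$ be the degree against a fixed ample bundle on the coarse space of $\ix$. The obstruction theory is given by $R\pi_*f^*T_\ix$, relative to the smooth stack $\mathfrak M$ of prestable orbicurves. We let $\mathfrak M$ remember the degrees of the components, subject to stability; this is an \'etale change.

The $i$-th marking is a $\mu_r$-gerbe $\Sigma_i\to M_{n,d}$. Its cotangent line $\ell_i$ satisfies $\ell_i^r=L_i$, where $L_i$ is the cotangent line of the coarse curve. Put $\psi_i=c_1(L_i)$. The generator of $\mu_r$ that rotates the tangent line by $\e(1/r)$ defines $\ev_i:\Sigma_i\to I\ix$. The first marking is called the \emph{horn}. \emph{At the horn we always define $\ev_1$ by the inverse generator.}

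\subsection{Loop spaces}
Let $\Lambda$ be the Novikov ring with finitely many formal parameters adjoined. The parameters have degree $1$, the monomial $Q^d$ has degree $|d|$, and $\m$ is the ideal of positive degree. All loop spaces consist of $\Lambda$-series, completed by degree.

Let $K_\alpha\subset K^0(I\ix)\otimes\C$ be spanned by the topological bundles on which $g$ acts by $\e(\alpha)$. Thus $K_0=K^0(\overline{I\ix})\otimes\C$. Define
\[
\widetilde\K=\bigoplus_{0\le\alpha<1}K_\alpha\,q^\alpha\otimes\C(q)\,\widehat\otimes\,\Lambda=\widetilde\K_+\oplus\widetilde\K_- .
\]
In $\widetilde\K_+$ the coefficient of each $q^\alpha$ is a Laurent polynomial. In $\widetilde\K_-$ it is regular at $0$ and vanishes at $\infty$. The summand $\alpha=0$ is the loop space $\K$ of \cite{tt}.

For $\bt=Eq^\alpha$ with $E\in K_\alpha$ and $\alpha\in\mathbb Q$, the class $\bt(L_i):=\ev_i^*E\otimes\ell_i^{r\alpha}$ descends to $M_{n,d}$ when $i>1$. We extend this notation linearly. For $\bt\in\m\widetilde\K_+$ put
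\begin{equation}\label{J}
\widetilde\J(\bt)=1-q+\bt+\sum_{n,d}\frac{Q^d}{n!}\,\ev_{1*}\left(\frac{\cO^\vir\otimes\bt(L_2)\cdots\bt(L_{n+1})}{1-q^{1/r}\ell_1}\right).
\end{equation}
Here $1-q$ is supported on the sector $g=1$, and $\ev_{1*}$ is adjoint to $\ev_1^*$ for the Euler characteristic pairing. Let $\widetilde\cL$ be the range of $\widetilde\J$. We have
\begin{equation}\label{geom}
\frac1{1-q^{1/r}\ell_1}=\frac{\sum_{0\le j<r}q^{j/r}\ell_1^j}{1-qL_1}.
\end{equation}
So for $\bt\in\m\K_+$ the component of $\widetilde\J(\bt)$ in $\K$ is the $J$-function $\J(\bt)$ of \cite{tt}. The range of $\J$ is $\cL$.

\subsection{The Kawasaki formula}
For a bundle $V$ on a stack $Y$, let $V_\lambda$ be the eigenbundles of the tautological automorphism on $IY$. Put
\[
\tch V=\sum_\lambda\lambda\,\ch V_\lambda,\qquad \Td V=\prod_\lambda\td_\lambda(V_\lambda),
\]
where the multiplicative classes $\td_\lambda$ are given on Chern roots by
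\[
\td_1(x)=\frac{x}{1-e^{-x}},\qquad \td_\lambda(x)=\frac1{1-\lambda^{-1}e^{-x}}\quad(\lambda\ne1).
\]

\begin{theorem}[\cite{kawasaki,toen,tok}]\label{krr}
Let $Y$ be a projective Deligne--Mumford stack with a perfect obstruction theory, and give $IY$ the invariant part of that theory. Then for every vector bundle $V$ on $Y$,
\[
\chi(Y,V\otimes\cO^\vir)=\int_{[IY]^\vir}\tch(V)\,\Td(T^\vir).
\]
\end{theorem}

In \cite{tok} the bundle $V$ is assumed to extend to a smooth proper stack containing $Y$. To arrange this, embed $Y$ in a smooth projective stack \cite{kresch} and pass to a Grassmann bundle over it. The stacks $M_{n,d}$ are projective by \cite{av,agot}, hence so are the root gerbes $\Sigma_i$. For topological bundles the formula serves as the definition of $\chi$.

Put $H=H^{\mathrm{even}}(I^2\ix,\C)$. The map $\tch:K^0(I\ix)\otimes\C\to H$ is an isomorphism \cite{ar}. By Poincar\'e duality the Euler characteristic pairing on $I\ix$ is therefore nondegenerate. Let
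\[
\cH=H((z))\,\widehat\otimes\,\Lambda,\qquad \cH_+=H[[z]]\,\widehat\otimes\,\Lambda .
\]
For $\f\in\widetilde\K$ and rational $0\le\theta<1$, define $\f_\theta\in\cH$ by applying $\tch$ to the coefficients and substituting
\[
q^\alpha=\e(-\alpha\theta)\,e^{\alpha z}.
\]
This is the expansion of $\f$ at $q=\zeta^{-1}$, where $\zeta=\e(\theta)$. It lies in $\cH_+$ exactly when $\f$ has no pole there.

\subsection{Kawasaki strata}\label{sec:strata}
A point of $IM_{n,d}$ is a stable map with an automorphism $\sigma$. The virtual class of $IM_{n,d}$ is defined by the invariant part of $R\pi_*f^*T_\ix$, relative to the smooth stack of orbicurves with an automorphism of finite order. The same description applies to two commuting automorphisms. These classes commute with flat or regular base change of the stack of curves \cite[Proposition 7.2]{bf}.

The automorphism $\sigma$ has $r$ lifts to $\Sigma_i$, distinguished by their eigenvalues on $\ell_i$. We say that the horn has \emph{type $\theta$} if $\sigma$ acts on $L_1$ by $\e(\theta)$, and that another marking has type $\theta$ if $\sigma$ acts on $L_i$ by $\e(-\theta)$. We then choose the lift with eigenvalue $\e(\theta/r)$, respectively $\e(-\theta/r)$. This defines a $\mu_r$-gerbe over the stratum, open and closed in $I\Sigma_i$, which maps to $I^2\ix$. A gerbe does not change rational cohomology, so we obtain a pull-back $\ev_i^*$ from $H$ to the stratum.

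For $v\in\cH_+$ we abbreviate $(\ev_i^*v)(\psi_i)$ to $v(\psi_i)$. At a marking $i>1$ of type $\theta$, the definitions give
\begin{equation}\label{input}
\tch\,\bt(L_i)=\bt_\theta(\psi_i).
\end{equation}
If $Y$ is a union of strata with horn of type $\theta$ and $\xi\in H^*(Y)$, define $\la\xi\ra_Y\in H$ by
\[
\int_{I^2\ix}\la\xi\ra_Y\,v=\int_{[Y]^\vir}\xi\,\ev_1^*v\qquad(v\in H).
\]
This is $r$ times the push-forward from the gerbe.

Put $T=T^\vir-\ev_1^*T_{I\ix}$. By Theorem \ref{krr}, the expansion at $\theta$ of the sum in \eqref{J} is
\begin{equation}\label{expand}
\sum_{n,d}\frac{Q^d}{n!}\,(I\!\ev_1)_*\left(\frac{\Td(T)\prod_{i>1}\tch\,\bt(L_i)}{1-\lambda\,\e(-\theta/r)\,e^{(z+\psi_1)/r}}\cap[I\Sigma_1]^\vir\right),
\end{equation}
where $\lambda$ is the eigenvalue on $\ell_1$. The terms with $\lambda\ne\e(\theta/r)$ are regular at $z=0$. Call their sum $R_\theta\in\m\cH_+$. Let $I_\theta M_{n,d}$ be the locus where the horn has type $\theta$, and put
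\[
\kappa(z,w)=\frac1{r\,(1-e^{(z+w)/r})}.
\]
Then
\begin{multline}\label{split}
\widetilde\J(\bt)_\theta=(1-q+\bt)_\theta+R_\theta\\
+\sum_{n,d}\frac{Q^d}{n!}\Big\langle\kappa(z,\psi_1)\Td(T)\prod_{i>1}\tch\,\bt(L_i)\Big\rangle_{I_\theta M_{n+1,d}}.
\end{multline}

We now cut curves at a node. By \cite[Section 5]{agv}, the stable maps with a chosen node form fiber products $D=M^+\times_{\overline{I\ix}}M^-$, compatibly with the obstruction theories. We let $M^+$ carry the horn. The node becomes a marking $+$ of $M^+$ and the horn $-$ of $M^-$. Its smoothing line is $(\ell_+\ell_-)^{-1}$, and
\begin{equation}\label{Tglue}
T|_D=T^++T^-+(\ell_+\ell_-)^{-1}.
\end{equation}
Inertia commutes with fiber products, and taking invariants is exact. Hence $[ID]^\vir$ is the pull-back of $[IM^+]^\vir\times[IM^-]^\vir$ along the diagonal.

Call a node fixed by $\sigma$ \emph{smoothable} if $\sigma$ acts trivially on its smoothing line, and \emph{rigid} otherwise. In the first case $ID$ is a virtual divisor in $IM_{n,d}$. In the second case the smoothing parameter vanishes on the stack of curves with automorphism, so $ID\to IM_{n,d}$ is \'etale and preserves virtual classes.

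\begin{lemma}\label{cut}
Suppose that the marking $+$ has type $\theta$.
\begin{enumerate}
\item[(a)] In the integrals of \eqref{split}, summing over all curves attached at $+$ by a rigid node amounts to inserting $R_\theta(\psi_+)$ in the integral over $IM^+$.
\item[(b)] Where the node is smoothable, $-$ has type $\theta$. There, for $\xi\in H^*(IM^-)$, the class $r\xi\cap[ID]^\vir$ pushes forward to $\ev_+^*\la\xi\ra\cap[IM^+]^\vir$.
\end{enumerate}
\end{lemma}

\begin{proof}
The node over $D$ is the gerbe $\Sigma_+\times_{I\ix}\Sigma_-$. So over the chosen part of $I\Sigma_+$, the map $ID\to IM^+$ is a base change of $I\!\ev_-:I\Sigma_-\to I^2\ix$. Integration along its fibers is therefore $\ev_+^*(I\!\ev_-)_*$.

If $\lambda$ is the eigenvalue on $\ell_-$, the eigenvalue on $\ell_+\ell_-$ is $\lambda\,\e(-\theta/r)$. Thus the node is smoothable exactly when $\lambda=\e(\theta/r)$, which gives (b). Otherwise the last term of \eqref{Tglue} contributes to $\Td(T)$ the denominator of \eqref{expand}, with $(z,\psi_1)$ replaced by $(\psi_+,\psi_-)$. This gives (a).
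\end{proof}

\section{The fake theory}\label{sec:fake}

A map to $I\ix$ is a map to $\ix$ together with an automorphism of that map. Hence the stack $M_{n,d}(I\ix)$ of stable maps to $I\ix$ is the open and closed part of $IM_{n,d}$ where $\sigma$ is the identity on the orbicurve. The virtual classes agree, because $T_{I\ix}$ is the invariant part of $T_\ix$.

\begin{definition}
The \emph{fake $J$-function} sends $u\in\m\cH_+$ to
\[
\J^f(u)=(1-q)_0+u+\sum_{n,d}\frac{Q^d}{n!}\Big\langle\kappa(z,\psi_1)\Td(T)\prod_{i>1}u(\psi_i)\Big\rangle_{M_{n+1,d}(I\ix)}.
\]
Its range is $\cL^f\subset\cH$.
\end{definition}

For a manifold, $r=1$ and $I\ix=\ix$. With $q=e^z$ this is then the fake $J$-function of \cite{gito,tt}.

By stability, each term of the sum has $d\ne0$ or $n\ge2$. Consequently:
\begin{equation}\label{lowest}
\J^f(u)-\J^f(u')\ \text{ and }\ u-u'\ \text{ have the same lowest term in }\Lambda.
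\end{equation}
In particular $\J^f$ is injective.

\section{The main theorem}\label{sec:main}

\subsection{Statement}
We shall see in Proposition \ref{one} that $\widetilde\J(0)_0$ lies on $\cL^f$. Let $S(Q):\cH_+\to\cH$ be the differential of $\J^f$ at that point. Let $\Psi^m$ be the $\Lambda$-linear map that multiplies $H^{2k}$ by $m^k$ and replaces $z$ by $mz$. As in \cite{tt}, put
\[
\cT_m=\text{image of }\ \Psi^m\circ S(Q^m)\circ(\Psi^m)^{-1}:\cH_+\to\cH .
\]

Let $\theta=a/m$ be in lowest terms. Choose any integers $b,c$ with $bm+ca=1$, and define an automorphism of $I^2\ix$ by
\[
\varphi(g,h)=(g^bh^c,\ g^{-a}h^m).
\]
Let $x$ run over the Chern roots of the common eigenbundles of $g$ and $h$ in $T_\ix$. Write $\e(\alpha),\e(\beta)$ for the eigenvalues belonging to $x$, and put $\alpha'=b\alpha+c\beta$ and $\beta'=m\beta-a\alpha$. Define
\begin{align*}
\Box_1&=\prod_x\ \prod_{\nu>0,\ \nu+\alpha\in\Z}\td_{\e(\beta+\nu\theta)}(x-\nu z/m),\\
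\Box_0&=\prod_x\ \prod_{\nu>0,\ \nu+\alpha'\in\Z}\ \prod_{\lambda^m=\e(\beta')}\td_\lambda(x-\nu z).
\end{align*}
The products are read by the Euler--Maclaurin rule. We fix any branches of $\log\td_\lambda(x)=\sum_ks_{\lambda,k}x^k/k!$ and set
\begin{equation}\label{em}
\log\prod_{j\ge0}\td_\lambda(x-(\nu+j)z)=\frac{e^{-\nu z\partial_x}}{1-e^{-z\partial_x}}\log\td_\lambda(x).
\end{equation}
Each of $\Box_1,\Box_0$ consists of one such progression for each $x$ and each $\lambda$ with $\lambda^m=\e(\beta')$. So the terms in $(z\partial_x)^{-1}$ cancel, and $\Box_1\Box_0^{-1}$ is a unit of $H[[z]]$.

\begin{theorem}\label{main}
Let $\f\in\widetilde\K$ be congruent to $1-q$ modulo $\m$. Then $\f\in\widetilde\cL$ if and only if:
\begin{enumerate}
\item all poles of $\f$ in $\C^*$ are roots of unity;
\item $\f_0\in\cL^f$;
\item for every $\theta=a/m\in(0,1)$ in lowest terms,
\[
\f_\theta(z/m)\in\Box_1\Box_0^{-1}\,\varphi^*\cT_m .
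\]
\end{enumerate}
Consequently an element $\f\in\K$ congruent to $1-q$ lies on $\cL$ if and only if $\f+\f'$ satisfies (1)--(3) for some $\f'\in\widetilde\K_-$ with no component in $\K$. This $\f'$ is unique.
\end{theorem}

The last assertion follows from the first, because the input of a point of $\widetilde\cL$ is read off from its projection to $\widetilde\K_+$.

\subsection{Comparison with the printed statement}
Let $\ix$ be a manifold. Then $\widetilde\K=\K$, the map $\varphi$ is the identity, and $\f_\theta(z/m)$ is the series written $\f_\zeta(q^{1/m}\zeta^{-1})$ in \cite{tt}. The operators become
\[
\Box_0=\prod_{x}\prod_{j\ge1}\frac{x-jz}{1-e^{-mx+jmz}},\qquad
\Box_1=\prod_{x}\prod_{j\ge1}\frac{x-jz}{\prod_{k=0}^{m-1}(1-\zeta^ke^{-x-kz/m+jz})}.
\]
So Theorem \ref{main} is \cite[Theorem 4.1]{tt}, up to two misprints in the operator $\Box_1$ there. Its numerator must occur once, not once for each $k$, or the logarithm is undefined. Its shift $l_\mu$ must be $k/m$, which is also the sign convention of \cite{giv10}.

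For all other targets a correction is unavoidable.

\begin{proposition}\label{counter}
If $\ix$ has a point with nontrivial isotropy, then \cite[Theorem 4.1]{tt} is false with the fake theory defined there. It remains false if its conditions (2) and (3) are imposed only on the ordinary Chern character $\ch\f$.
\end{proposition}

\begin{proof}
Let $\phi\in K^0(\ix)\otimes\C$ be the class with $\tch\,\phi=0$ on the untwisted sector of $I\ix$ and $\tch\,\phi=1$ on the other sectors. Then $\phi^2=\phi\ne0$ and $\ch\phi=0$. For $B\Z_2$ this is $(1-\mathrm{sign})/2$.

Let $s$ be a formal parameter. The three-pointed maps of degree $0$ with two untwisted markings form the stack $\ix$. So the coefficient of $s^2Q^0$ in $\J(s\phi)$ is $\phi/(2(1-q))$. Choose $\phi'$ with $\chi(\ix,\phi\phi')\ne0$. Then the pairing of $\J(s\phi)$ with $\phi\phi'$ has a pole at $q=1$. The fake correlators of \cite[Section 3]{tt} depend on each insertion only through $\ch$, and $\ch(\phi\phi')=0$. So no point of that fake cone has such a pole, and condition (2) fails.

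For the second assertion, $\J(0)$ and $\J(0)+s\phi/(1-q)$ both satisfy (1) and have the same Chern character. They also have the same projection to $\K_+$, so only the first lies on $\cL$.
\end{proof}

The missing contributions here are automorphisms of a map that act trivially on the orbicurve.

\section{Proof of the main theorem}\label{sec:proof}

By \eqref{geom} and Theorem \ref{krr}, the sum in \eqref{J} lies in $\widetilde\K_-$ and has poles only at roots of unity. So every point of $\widetilde\cL$ satisfies (1).

For the other conditions we use two-pointed curves. The \emph{chain} of such a curve is the string of components joining the two markings. The nodes between these components are called \emph{separating}. For $0<j<|d|$, let $D_j$ be the divisor of curves having a separating node with degree $j$ on the side of the horn. By stability a curve has at most one such node. Thus $D_j$ is a smooth divisor in $\mathfrak M$. We use the same letter for its pull-backs, as line bundles with a section.

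\begin{definition}
A \emph{bridge of type $\theta$} is a point of $I_\theta M_{2,d}$ whose separating nodes are all smoothable. These form an open and closed substack $B_{\theta,d}$. Put $B_\theta=\coprod_dB_{\theta,d}$, and define $S_\theta:\cH_+\to\cH$ by
\[
S_\theta v=v+\la Q^d\,\kappa(z,\psi_1)\Td(T)\,v(\psi_2)\ra_{B_\theta}.
\]
\end{definition}

On a bridge, $\sigma$ rotates all components of the chain by the same angle, so the second marking also has type $\theta$. No condition is placed on the other nodes.

\subsection{Expansion at $1$}\label{sec:one}

\begin{proposition}\label{one}
We have $\widetilde\J(\bt)_0=\J^f(\bt_0+R_0)$ and $S(Q)=S_0$.
\end{proposition}

\begin{proof}
Consider a point of $I_0M_{n+1,d}$. Cut the curve at all rigid nodes, and call the piece containing the horn the \emph{head}. An automorphism of $\mathbb P^1$ of finite order that fixes a tangent vector is trivial. Passing across smoothable nodes, we see that $\sigma$ is trivial on the coarse head. An automorphism of an orbicurve that is trivial on the coarse curve is determined by its action on the smoothing lines \cite[Proposition 7.1.1]{acv}. So $\sigma$ is the identity on the head, which is therefore a stable map to $I\ix$.

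Apart from the horn, each marking of the head is an original marking or a rigid node. By \eqref{input} and Lemma \ref{cut}(a), these receive $\bt_0$ and $R_0$ respectively. Ordering the rigid nodes and distributing the original markings gives the weight $1/(k!\,l!)$ to heads with $k$ markings of the first kind and $l$ of the second. The binomial theorem now turns \eqref{split} into the first assertion.

A bridge of type $0$ is a point of $I_0M_{2,d}$ whose second marking lies on the head. The same cutting writes $S_0v$ as the derivative of $\J^f$ in the direction $v$ at the input $R_0|_{\bt=0}$. This is $S(Q)v$.
\end{proof}

\subsection{Expansions at the other roots of unity}\label{sec:other}

\begin{proposition}\label{other}
For $\theta\ne0$ we have $\widetilde\J(\bt)_\theta=S_\theta\big((1-q)_\theta+\bt_\theta+R_\theta\big)$.
\end{proposition}

\begin{proof}
At a point of $I_\theta M_{n+1,d}$, the automorphism rotates the component of the horn with order $m\ge2$. It has exactly one other fixed point on that component. If this is a smoothable node, the next component is rotated in the same way, and we continue. We stop at a fixed point $\infty$ which is not a smoothable node. All branches attached at other points of these components are moved by $\sigma$, so they carry no markings. There are three cases, and each is open and closed because rigid nodes persist under deformation.

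If $\infty$ is a marking, the curve is a bridge with insertion $\bt_\theta$.

If $\infty$ is a rigid node, we cut there. By Lemma \ref{cut}(a) we get a bridge with insertion $R_\theta$.

If $\infty$ is an ordinary point, we mark it. Every bridge with untwisted second marking arises exactly once in this way. Indeed, if the last component of its chain has degree $0$, it carries at least $m\ge2$ branches, so it stays stable when the marking is forgotten. The forgetful map is smooth at such a point, with relative tangent line $L_2^{-1}$, on which $\sigma$ acts nontrivially. So the two strata are isomorphic, with the same virtual class. The integrand acquires the factor $\Td(L_2^{-1})^{-1}=\tch(1-L_2)$, which is the insertion $(1-q)_\theta$.

Adding the three cases in \eqref{split} gives the result.
\end{proof}

\subsection{A telescoping sum}
It remains to compute the image of $S_\theta$. We first isolate the separating nodes in $T$.

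Let $Z_j$ be the separating node over $D_j$. Let $\Omega_{\log}$ be the sheaf of relative differentials of the universal curve, with logarithmic poles at the markings and at the separating nodes. With derived duals, define the K-classes
\[
\cE=f^*T_\ix+\cO-\Omega_{\log}^\vee,\qquad U=R\pi_*\big(\cE(-\Sigma_1)\big).
\]
Residues trivialize $\Omega_{\log}$ along $\Sigma_1$, $\Sigma_2$ and $Z_j$. So $\cE$ restricts to $T_\ix$ on each of them.

The tangent class of $\mathfrak M$ is $-R\pi_*(\Omega_\pi(\Sigma_1+\Sigma_2)^\vee)$, and $\Omega_\pi(\Sigma_1+\Sigma_2)=\Omega_{\log}-\sum_j\cO_{Z_j}$. The Koszul resolution of $Z_j$ gives $R\pi_*(\cO_{Z_j}^\vee)=\cO(D_j)-1$. Also $R\pi_*\cO=1$ and $\pi_*(\cE|_{\Sigma_1})=\ev_1^*T_{I\ix}$. Hence
\begin{equation}\label{TU}
T=U-1+\sum_j\big(\cO(D_j)-1\big).
\end{equation}
Over $D_j$ the curve has two halves $C_j^+$ and $C_j^-$, the first containing the horn. The exact sequence $0\to\cO_{C_j^-}(-Z_j)\to\cO(-\Sigma_1)\to\cO_{C_j^+}(-\Sigma_1)\to0$ shows that
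\begin{equation}\label{add}
U|_{D_j}=U^++U^- .
\end{equation}

Let $\Theta$ be a class on $B_\theta$ with coefficients in $\Lambda$, divisible by $Q^d$ on $B_{\theta,d}$. Put
\[
W_\theta(\Theta)=\left\{v+\la\frac{\Theta\,v(\psi_2)}{-z-\psi_1}\ra_{B_\theta}\ :\ v\in\cH_+\right\}.
\]
The divisor $D_j\subset B_\theta$ parametrizes pairs of bridges. Call $\Theta$ \emph{multiplicative} if $\Theta|_{D_j}=\Theta^+\Theta^-$ for all $j$. By \eqref{add}, this holds for $Q^d$ or $Q^{md}$ times any product of multiplicative characteristic classes of the $U_\lambda$.

For $\eta\in H[[z,w]]$, let $\Delta_j(\eta)\in H^*(B_\theta)$ be the Gysin push-forward of $r\,\eta(\psi_+,\psi_-)$ from $D_j$. Here the coefficients of $\eta$ are evaluated at the node, and the Gysin map is the product with the localized first Chern class of $\cO(D_j)$. The normal class of $D_j$ is $-(\psi_++\psi_-)/r$, so
\begin{equation}\label{self}
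\Delta_j(\eta)\,\Delta_j(\eta')=\Delta_j\big((-z-w)\,\eta\eta'\big).
\end{equation}

\begin{lemma}\label{tele}
Let $\Theta$ be multiplicative, let $\eta\in H[[z,w]]$, and put $\Pi=\prod_j(1+\Delta_j(\eta))$. Then $W_\theta(\Theta)$ is the image of $\cH_+$ under
\begin{equation}\label{telemap}
v\mapsto v+\la\Big(\frac1{-z-\psi_1}+\eta(z,\psi_1)\Big)\Pi\,\Theta\,v(\psi_2)\ra_{B_\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v'=v+\la\eta(z,\psi_1)\,\Pi\,\Theta\,v(\psi_2)\ra$. The map $v\mapsto v'$ is the identity modulo $\m$, so it is a bijection of $\cH_+$. Write
\[
\Pi=1+\sum_j\Delta_j(\eta)\prod_{i>j}(1+\Delta_i(\eta)).
\]
On $D_j$ the last product is the class $\Pi$ of the second bridge. By Lemma \ref{cut}(b), integrating over all second bridges inserts $(v'-v)(\psi_+)$ in the first. Hence
\[
\la\frac{\Pi\,\Theta\,v(\psi_2)}{-z-\psi_1}\ra=\la\frac{\Theta\,v'(\psi_2)}{-z-\psi_1}\ra .
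\]
So \eqref{telemap} sends $v$ to the point of $W_\theta(\Theta)$ with parameter $v'$.
\end{proof}

For $F\in H[[z]]$ define a class on $B_\theta$ by
\begin{equation}\label{partial}
\partial F=F(\psi_2)-F(-\psi_1)+\sum_j\Delta_j\left(\frac{F(z)-F(-w)}{-z-w}\right).
\end{equation}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] The image of $S_\theta$ is $W_\theta(Q^d\Td U)$. The same holds with $Q$ replaced by $Q^m$ on both sides.
\item[(b)] If $\Theta$ is multiplicative, then $W_\theta(\Theta\,e^{\partial F})=e^{-F}\,W_\theta(\Theta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $\eta=\kappa+1/(z+w)$. Then $1+\Delta_j(\eta)=\td_1(\cO(D_j))$. So \eqref{TU} gives $\Td T=\Pi\,\Td U$, and \eqref{telemap} is $S_\theta$.

For (b), take $\eta=(e^{F(z)-F(-w)}-1)/(-z-w)$. By \eqref{self}, $e^{\partial F}=e^{-F(-\psi_1)}\,\Pi\,e^{F(\psi_2)}$. Multiplying the point of $W_\theta(\Theta e^{\partial F})$ with parameter $v$ by $e^{F(z)}$ therefore gives the value of \eqref{telemap} at $e^Fv$.
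\end{proof}

\subsection{Cyclic covers of bridges}
Let $n$ be divisible by the orders of all isotropy groups of $\ix$. Let $\hat B^n_\theta$ be the stack of two-pointed stable maps $\hat C\to\ix$ with commuting automorphisms $\gamma,\sigma$ such that:
\begin{itemize}
\item $\hat C$ has no isotropy at the markings or at the separating nodes;
\item $\gamma$ and $\sigma$ act trivially on the smoothing lines of the separating nodes;
\item $\gamma^n=1$, and $\gamma,\sigma$ act on $\hat L_1$ by $\e(1/n)$ and $\e(\theta/n)$.
\end{itemize}
It is open and closed in $\coprod_d I^2M_{2,d}$. Hats denote the tautological objects on it. At each marking and separating node, the pair $(\gamma,\sigma)$ defines an evaluation map to $I^2\ix$. Formula \eqref{partial}, with $r=1$ in $\Delta_j$, then defines classes $\hat\partial F$.

\begin{lemma}\label{cover}
The quotient by $\gamma$ defines a proper surjection $p:\hat B^n_\theta\to B_\theta$. It divides degrees by $n$, commutes with the evaluation maps, and satisfies
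\begin{gather*}
n\,p_*[\hat B^n_\theta]^\vir=[B_\theta]^\vir,\qquad p^*U=\hat U^\gamma,\\
p^*\psi_i=n\hat\psi_i,\qquad p^*\partial F=\hat\partial\big(F(nz)\big).
\end{gather*}
The second equality is $\sigma$-equivariant.
\end{lemma}

\begin{proof}
The automorphism $\gamma$ rotates each component of the chain with order $n$. So $C_n=[\hat C/\langle\gamma\rangle]$ is an orbicurve with isotropy $\mu_n$ at the markings and separating nodes, and the action is free elsewhere. The induced map $C_n\to\ix$ factors through its relative coarse space $C$ \cite[Section 9]{av}, and $C\to\ix$ is a stable map. With the automorphism induced by $\sigma$ it is a bridge of type $\theta$.

Conversely, start from a family $C\to\ix$. An orbicurve is obtained from its coarse curve by taking roots of the markings and of the smoothing parameters \cite{olsson}. So to give $C_n\to C$ is to give an $(n/r)$-th root of each $D_j$. The cover $\hat C\to C_n$ is a $\mu_n$-torsor with prescribed monodromy. On a fiber it consists of the Kummer covers of the components of the chain, with $n$ copies of each branch. It is unique up to its automorphism group $\mu_n$, since the coarse curve is simply connected, and being \'etale it deforms uniquely. So to give it in a family is to give the $n$-th root $\hat L_1$ of $L_1$. The map $\hat C\to\ix$ is representable and stable. Finally, the automorphism of a bridge has exactly one lift that acts trivially on the roots of the $D_j$ and by $\e(\theta/n)$ on $\hat L_1$.

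Thus $\hat B^n_\theta$ is a $\mu_n$-gerbe over a root stack of $B_\theta$. The map $p$ is the base change of the same construction on the stack of curves with automorphism, which is proper and flat of degree $1/n$. The relative obstruction theories agree, because the $\gamma$-invariant cohomology of $T_\ix$ on $\hat C$ is its cohomology on $C$. This gives the formula for virtual classes.

The map $\hat C\to C$ is log \'etale at the markings and separating nodes, and \'etale elsewhere. So $\cE$ pulls back to $\hat\cE$. The invariant direct image of $\cO(-\hat\Sigma_1)$ is $\cO(-\Sigma_1)$, whence $p^*U=\hat U^\gamma$. Coarse coordinates at these points pull back to $n$-th powers. Hence $\psi_i$, $\psi_\pm$ and $rD_j$ pull back to $n\hat\psi_i$, $n\hat\psi_\pm$ and $n\hat D_{nj}$, which gives the last two formulas.

At the second marking $\gamma$ rotates the tangent line by $\e(1/n)$, so it maps to the generator used by $\ev_2$. There $\sigma$ acts on $\ell_2=\hat L_2^{n/r}$ by $\e(-\theta/r)$, so it is the lift chosen in Section \ref{sec:strata}. The same holds at the separating nodes, and with opposite signs at the horn.
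\end{proof}

For an automorphism $y$, let $\ch\Tr_y$ denote $\tch$ formed with the eigenbundles of $y$. We write $\equiv$ for equality after cap product with $[\hat B^n_\theta]^\vir$. This is congruence modulo a homogeneous ideal.

\begin{lemma}\label{lef}
Let $y$ be a word in $\gamma,\sigma$ which acts on $\hat L_1$ by $\tau\ne1$. Let it act on $T_\ix$ over $I^2\ix$ as the same word in $g,h$. Then
\[
\ch\Tr_y\hat U\equiv\hat\partial F_y,\qquad\text{where}\quad F_y(z)=\frac{\ch\Tr_yT_\ix}{1-\tau^{-1}e^{z}}.
\]
\end{lemma}

\begin{proof}
We omit hats. For $0\le j<|d|$ consider the following divisors on the universal curve over $\mathfrak M$:
\[
A_j^+=\Sigma_1+\sum_{i\le j}C_i^+,\qquad A_j^-=\Sigma_2+\sum_{i>j}C_i^- .
\]
The divisors $A_i^+$ and $A_j^-$ are disjoint for $i\le j$, while $A_j^+$ and $A_{j-1}^-$ meet transversally in $Z_j$. In each fiber, $A_j^+$ and $A_j^-$ have degree $1$ on the same component and degree $0$ on the others. Since the genus is $0$, the bundle $P_j=\cO(A_j^--A_j^+)$ is pulled back from the base.

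Restriction to $\Sigma_1$ gives $P_j=L_1(-\sum_{i\le j}D_i)$, so $y$ acts on every $P_j$ by $\tau$. Restriction to $\Sigma_2$ and to $Z_j$ gives
\[
P_{|d|-1}=L_2^{-1},\qquad P_{j-1}|_{D_j}=L_+^{-1},\qquad P_j|_{D_j}=L_- .
\]
We will apply the operation $\ch\Tr_yR\pi_*(\cE\otimes-)$. Since $\tau\ne1$, it extends to K-theory with the classes $1-P_j$ inverted. There put
\[
\epsilon_j=\frac{1-\cO(-A_j^+)}{1-P_j},\qquad\text{so that}\qquad 1-\epsilon_j=\frac{1-\cO(-A_j^-)}{1-P_j^{-1}} .
\]
Disjointness gives $\epsilon_{j-1}(1-\epsilon_j)=0$. Therefore
\[
\epsilon_j-\epsilon_{j-1}=\epsilon_j(1-\epsilon_{j-1})=\frac{\cO_{Z_j}}{(1-L_+)(1-L_-)}.
\]
Also $\epsilon_0=\cO_{\Sigma_1}/(1-L_1)$ and $1-\epsilon_{|d|-1}=\cO_{\Sigma_2}/(1-L_2)$. Adding these identities and subtracting $\cO_{\Sigma_1}$, we get
\[
\cO(-\Sigma_1)=\frac{\cO_{\Sigma_2}}{1-L_2}-\frac{\cO_{\Sigma_1}}{1-L_1^{-1}}+\sum_j\frac{\cO_{Z_j}}{(1-L_+)(1-L_-)}.
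\]

Now apply the operation. The first two terms give $F_y(\psi_2)-F_y(-\psi_1)$. By Riemann--Roch for the divisor $D_j$, the $j$-th term gives the Gysin push-forward of
\[
\frac{\ch\Tr_yT_\ix}{(1-\tau^{-1}e^{\psi_+})(1-\tau e^{\psi_-})}\cdot\frac{1-e^{\psi_++\psi_-}}{-\psi_+-\psi_-}
=\frac{F_y(\psi_+)-F_y(-\psi_-)}{-\psi_+-\psi_-}.
\]
To justify this use of Riemann--Roch, write the virtual class as a rational combination of images of smooth connected projective varieties, and pull back to each. There $D_j$ is either a Cartier divisor, and the usual formula applies, or the whole variety. In the second case the push-forwards in K-theory and in cohomology are multiplication by $1-L_+L_-$ and by $-\psi_+-\psi_-$, and the formula is immediate.
\end{proof}

\subsection{Comparison of bridges}
The next proposition, together with Propositions \ref{one} and \ref{other}, completes the proof that points of $\widetilde\cL$ satisfy (1)--(3).

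\begin{proposition}\label{compare}
Let $\theta=a/m$ be in lowest terms. The substitution $z\mapsto z/m$ maps the image of $S_\theta$ onto $\Box_1\Box_0^{-1}\varphi^*\cT_m$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Adams operation.} By Proposition \ref{one} and Corollary \ref{cor}(a), $\cT_m=\Psi^mW_0(Q^{md}\Td U)$. By \eqref{TU}, the map $\la\,\cdot\,\ra_{B_0}$ lowers complex degree by $\operatorname{rk}U_1-1$. The factor $1/(-z-\psi_1)$ has degree $-1$. Hence $\cT_m=W_0(\Theta)$ for the multiplicative class
\begin{equation}\label{Theta}
\Theta=Q^{md}\,m^{-\operatorname{rk}U_1}\,\Psi^m\Td U=Q^{md}\prod_\lambda\td_\lambda(U_{\lambda^m}).
\end{equation}
The second equality holds because $\prod_{\lambda^m=\mu}\td_\lambda(x)$ equals $\td_\mu(mx)$ for $\mu\ne1$, and $m^{-1}\td_1(mx)$ for $\mu=1$.

\smallskip
\emph{Step 2: a common cover.} Fix a bound on $|d|$. Let $N$ be divisible by the orders of all isotropy groups of $\ix$ and of the stacks $M_{2,d}$ within that bound. Put $n=mN$, and make the change of generators
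\[
\gamma'=\gamma^b\sigma^c,\quad\sigma'=\gamma^{-a}\sigma^m;\qquad\gamma=\gamma'^{\,m}\sigma'^{\,-c},\quad\sigma=\gamma'^{\,a}\sigma'^{\,b}.
\]
We claim that in these degrees $(\gamma,\sigma)\mapsto(\gamma',\sigma')$ identifies $\hat B^N_\theta$ with $\hat B^n_0$.

The eigenvalues of $(\gamma,\sigma)$ on $\hat L_1$ are $(\e(m/n),\e(a/n))$ exactly when those of $(\gamma',\sigma')$ are $(\e(1/n),1)$. On either stack, $\sigma'^N$ induces the identity on the quotient map, and acts trivially on $\hat L_1$ and on the smoothing lines of separating nodes. By the uniqueness of lifts in Lemma \ref{cover}, $\sigma'^N=1$. Hence $\gamma^N=\gamma'^{\,n}$, and the claim follows. The virtual classes agree, since both pairs generate the same group.

Call this stack $\hat B$. Lemma \ref{cover} gives surjections
\[
B_{\theta,md}\xleftarrow{\ p\ }\hat B\xrightarrow{\ p'\ }B_{0,d},
\]
and shows that every bridge of type $\theta$ has degree of the form $md$. Moreover
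\begin{equation}\label{scale}
\begin{gathered}
{}[B_\theta]^\vir=Np_*[\hat B]^\vir,\qquad[B_0]^\vir=mNp'_*[\hat B]^\vir,\\
p'^*\psi_i=m\,p^*\psi_i .
\end{gathered}
\end{equation}
The evaluation maps satisfy $\ev\circ p'=\varphi\circ\ev\circ p$. From now on we compose those of $B_0$ with $\varphi^{-1}$. Then they agree on $\hat B$, and Step 1 reads $\varphi^*\cT_m=W_0(\Theta)$.

\smallskip
\emph{Step 3: the two integrands.} Let $G=(\Z/n)^2$ act through $\gamma,\sigma$, and let $\tau$ be its character on $\hat L_1$. The kernel of $\tau$ is generated by $\sigma'$. For $\lambda\in\mu_n$ define characters $\rho_\lambda,\rho'_\lambda$ of $G$ by
\[
\rho_\lambda(\gamma)=1,\quad\rho_\lambda(\sigma)=\lambda;\qquad\rho'_\lambda(\gamma')=1,\quad\rho'_\lambda(\sigma')=\lambda^m .
\]
By Lemma \ref{cover}, the corresponding isotypic parts of $\hat U$ are $p^*U_\lambda$ and $p'^*U_{\lambda^m}$. The two characters agree on $\sigma'$, hence on $\ker\tau$. So only elements with $\tau(y)\ne1$ contribute to
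\[
\ch(p^*U_\lambda-p'^*U_{\lambda^m})=\frac1{|G|}\sum_{y\in G}\big(\rho_\lambda(y)^{-1}-\rho'_\lambda(y)^{-1}\big)\ch\Tr_y\hat U .
\]
Lemmas \ref{lef} and \ref{cover} now give
\begin{equation}\label{diff}
\ch(p^*U_\lambda-p'^*U_{\lambda^m})\equiv p'^*\partial E_\lambda,
\end{equation}
where $E_\lambda\in H[[z]]$ is the same average of the series $F_y(z/n)$.

To compute $E_\lambda$, use $(1-\tau^{-1}e^{z/n})^{-1}=-\sum_{k\ge1}\tau^ke^{-kz/n}$, reading geometric series as rational functions. Averaging selects the $k$ for which $\tau^k$, times the character of an eigenbundle of $T_\ix$, equals $\rho_\lambda$ or $\rho'_\lambda$. Put $\nu=k/N$ in the first case and $\nu=k/n$ in the second. The result is
\begin{equation}\label{E}
-E_\lambda=\sum_x\Bigg(\sum_{\substack{\nu>0,\ \nu+\alpha\in\Z\\ \e(\beta+\nu\theta)=\lambda}}e^{x-\nu z/m}-\sum_{\substack{\nu>0,\ \nu+\alpha'\in\Z\\ \e(\beta')=\lambda^m}}e^{x-\nu z}\Bigg).
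\end{equation}

Let $E_\lambda^{(k)}$ be the part of complex degree $k$, where $\deg z=1$, and put $F=\sum_{\lambda,k}s_{\lambda,k}E_\lambda^{(k)}$. Weighting the homogeneous parts by $s_{\lambda,k}$ sends $z^ie^x$ to $(z\partial_x)^i\log\td_\lambda(x)$. So \eqref{E} and \eqref{em} give
\[
e^{-F}=\Box_1\Box_0^{-1},
\]
and $F$ does not depend on $N$. The same weighting sends $\ch$ to $\log\td_\lambda$, and it commutes with $\partial$, which preserves degree. So \eqref{diff} and \eqref{Theta} give
\begin{equation}\label{ratio}
Q^{md}\,p^*\Td U\equiv p'^*(\Theta\,e^{\partial F}).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} By Corollary \ref{cor}(a), after the substitution $z\mapsto z/m$ the image of $S_\theta$ consists of the series
\[
v+\sum_dQ^{md}\la\frac{m\,\Td(U)\,v(m\psi_2)}{-z-m\psi_1}\ra_{B_{\theta,md}},\qquad v\in\cH_+ .
\]
By \eqref{scale} and \eqref{ratio}, applied in each degree, such a series equals
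\[
v+\la\frac{\Theta\,e^{\partial F}\,v(\psi_2)}{-z-\psi_1}\ra_{B_0}.
\]
So the space is $W_0(\Theta e^{\partial F})$. By Corollary \ref{cor}(b) this is $e^{-F}W_0(\Theta)=\Box_1\Box_0^{-1}\varphi^*\cT_m$.
\end{proof}

\begin{remark}
The signs and scalings can be tested on $\ix=\mathbb P^1$ with $\theta=1/2$. Let $\omega$ be the point class. Here $B_{0,1}=\mathbb P^1\times\mathbb P^1$, with $\psi_1=-\psi_2=\omega_2-\omega_1$. On $B_{1/2,2}$, formula \eqref{diff} gives $\ch U_1=2+2\omega_2$ and $\ch U_{-1}=2+\omega_1+\omega_2+\omega_1\omega_2/2$. With $v=1+e^{z/2}$, the coefficient of $Q^2$ in Step 4 is
\[
\frac{\omega}{z^3}+\frac{2-\omega}{4z^2}-\frac{5+3\omega}{8z}.
\]
This is the polar part, at $q=-e^{z/2}$ and $P=e^{-\omega}$, of the known coefficient $(1-q)(1-Pq)^{-2}(1-Pq^2)^{-2}$ of $\J(0)$ \cite{gl}.
\end{remark}

\subsection{The converse}
Let $\f$ satisfy (1)--(3). Choose $\bt$ so that $\mathbf g=\widetilde\J(\bt)$ has the same projection to $\widetilde\K_+$ as $\f$. Suppose that $\f\ne\mathbf g$, and let $\delta\in\widetilde\K_-$ be the part of $\f-\mathbf g$ of lowest degree in $\Lambda$.

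Both $\f_0$ and $\mathbf g_0$ are values of $\J^f$, so $\delta_0\in\cH_+$ by \eqref{lowest}. For $\theta\ne0$, Propositions \ref{other} and \ref{compare} give $\f_\theta-\mathbf g_\theta=S_\theta v$ for some $v\in\cH_+$. Since $S_\theta$ is the identity modulo $\m$, we get $\delta_\theta\in\cH_+$. Thus $\delta$ has no pole at a root of unity, and by (1) it has no pole in $\C^*$. Hence $\delta\in\widetilde\K_+\cap\widetilde\K_-=0$, a contradiction. This proves Theorem \ref{main}. \qed

\end{document}
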